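\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ac}{\text{\rm !`}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Leib}{\mathrm{Leib}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\PL}{\mathrm{PreLie}}
\newcommand{\Dend}{\mathrm{Dend}}
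\newcommand{\Zinb}{\mathrm{Zinb}}
\newcommand{\Jord}{\mathrm{Jord}}
\newcommand{\JTS}{\mathrm{JTS}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Koszulness of Veronese powers of operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Markl and Remm showed that the quadratic part of a Veronese power of an operad is dual to an operad of pure homotopy algebras. We prove two criteria under which this becomes a duality of Koszul operads involving the whole Veronese power. The first one applies to all Veronese powers of a binary Koszul operad $\calP$ for which the second derivative of $\calP^!$ is a free module over the first derivative. It covers the Poisson operad, answering a question of Bremner and Elgendy. The second one shows that the Veronese squares of the pre-Lie and dendriform operads are Koszul, which proves a conjecture of Bremner and Madariaga. In the opposite direction, we construct a Koszul operad spanned by left combs none of whose higher Veronese powers is quadratic, and we disprove the conjecture that the operad of Jordan triple systems is the Veronese square of the Jordan operad.
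\end{abstract}

\maketitle

\section*{Introduction}

An operad $\calP$ generated by binary operations gives rise to three natural notions of $(d+1)$-ary algebra. One may keep all operations of arity congruent to $1$ modulo $d$, which gives the \emph{na\"ive Veronese power} $V_d(\calP)$. One may keep only the composites of operations of arity $d+1$, which gives the \emph{Veronese power} $\calP^{[d]}$. Finally, one may impose on the operations of arity $d+1$ only their quadratic relations, which gives the operad $q\calP^{[d]}$. These operads were introduced by Dotsenko, Markl and Remm~\cite{DMR}, and are related by maps
\begin{equation}\label{eq:three}
q\calP^{[d]}\twoheadrightarrow\calP^{[d]}\hookrightarrow V_d(\calP).
\end{equation}
For a Koszul operad $\calP$, the duality theorem \cite[Th.~32]{DMR} identifies the quadratic dual of $q\calP^{[d]}$ with the operad of \emph{pure homotopy $\calP^!$-algebras}, those whose structure operations vanish outside arity $d+1$.

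That theorem concerns quadratic relations only. It leaves open whether the maps \eqref{eq:three} are isomorphisms and whether the operads involved are Koszul. The sufficient condition of \cite[Prop.~13]{DMR} requires a quadratic Gr\"obner basis with normal monomials of a special shape, and several basic cases remained undecided. Bremner and Madariaga \cite[Conj.~4.8]{BM} conjectured that $\PL^{[2]}$ is quadratic, having verified that it has no new cubic relations. Quadraticity of $\Jord^{[2]}$ is conjectured in \cite[Conj.~18]{DMR}. More recently, Bremner and Elgendy gave a presentation of $\Pois^{[2]}$ and asked whether it is Koszul \cite[Question~5.9]{BE}, and Bremner \cite{Br} computed the quadratic relations of $\Dend^{[2]}$.

In this paper, we study the whole bar homology of $V_d(\calP)$ by regarding $\calP$ as a module over this suboperad. Our main result, Theorem~\ref{th:main}, says that if $\calP$ is Koszul and $\partial^2\calP^!$ is a free module over $\partial\calP^!$, then for every $d$ the three operads \eqref{eq:three} coincide and are Koszul, as is the operad of pure homotopy $\calP^!$-algebras. This applies to the Poisson operad. A second criterion shows that $V_2(\Dend)$ is Koszul, and that $V_d(\PL)$ is Koszul precisely for $d\le2$ (Theorem~\ref{th:prelie}). In particular, the conjecture of Bremner and Madariaga is true.

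One might hope that the Koszulness of $\calP$ suffices as soon as $\calP$ is spanned by left combs, the condition used in \cite{DMR} to ensure that $\calP^{[d]}=V_d(\calP)$. Theorem~\ref{th:counter} shows that this fails for all $d\ge2$ at once. We also show that the conjecture about the Jordan operad is false (Theorem~\ref{th:jordan}). Our criteria are sufficient conditions, and we do not classify the operads with Koszul Veronese powers.

\subsection*{Organisation of the paper}
Section~\ref{sec:recoll} fixes the notation. Section~\ref{sec:all} contains the main theorem, its application to Poisson algebras, and the counterexample. Section~\ref{sec:rooted} deals with pre-Lie, dendriform and Zinbiel algebras. Section~\ref{sec:jordan}, which is independent of the previous two, deals with Jordan triple systems.

\section{Recollections}\label{sec:recoll}

The ground field $\bbk$ has characteristic zero. We use \cite{LV} as a reference for operads, and \cite{Fr} for their modules. A \emph{binary} operad is an operad generated by a finite-dimensional space of binary operations of homological degree zero. All our complexes are finite-dimensional in each arity, so all filtrations below are finite in each arity.

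\subsection{Collections and their derivatives}

We view a symmetric collection $M$ as a functor $S\mapsto M(S)$ on finite sets and bijections. It is determined by its Schur functor $M\langle W\rangle=\bigoplus_n M(n)\otimes_{S_n}W^{\otimes n}$. The symbols $\otimes$ and $\circ$ denote the products of collections that correspond to the tensor product and to the composition of Schur functors. Their units $\mathbf 1$ and $I$ are copies of $\bbk$ placed in arities $0$ and $1$ respectively.

The \emph{derivative} of $M$ is the collection $\partial M(S)=M(S\sqcup\{x\})$. For an operad $\calQ$, substitution into the extra input makes $\partial\calQ$ an associative algebra with respect to $\otimes$, that is, a \emph{twisted associative algebra}. Elements of $\partial^2\calQ$ have two extra inputs $x,x'$, and substitution into $x'$ makes $\partial^2\calQ$ a right $\partial\calQ$-module. This module is \emph{free} if there is a subcollection $K\subset\partial^2\calQ$ for which the map
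\[
K\otimes\partial\calQ\to\partial^2\calQ,\qquad \kappa\otimes\lambda\mapsto\kappa(x,\lambda(x')),
\]
is bijective. Note that $\partial^2\calQ\langle W\rangle$ is the part of the free $\calQ$-algebra on $W\oplus\bbk x\oplus\bbk x'$ which is linear in each of $x$ and $x'$.

\subsection{Koszulness of na\"ive Veronese powers}\label{sec:koszul}

Let $\calP$ be a binary operad, and let $\calV=V_d(\calP)$. The degree $j$ part of the bar complex $\B\calV$ is spanned by trees with $j$ vertices, and so lives in arities $n\ge dj+1$ with $n\equiv1\pmod d$. We say that $\calV$ is \emph{Koszul} if $H_j(\B\calV)$ is concentrated in arity $dj+1$ for every $j$.

Since $H_1$ and $H_2$ are the spaces of minimal generators and relations, both maps \eqref{eq:three} are then isomorphisms. Thus $\calP^{[d]}$ is a quadratic Koszul operad, and so is $(\calP^{[d]})^!$. If $\calP$ is Koszul, then by \cite[Th.~32]{DMR} the latter operad controls pure homotopy $\calP^!$-algebras with operations of arity $d+1$. Moreover, the series
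\begin{equation}\label{eq:GK}
\sum_{j\ge0}\frac{\dim\calP(dj+1)}{(dj+1)!}\,t^{dj+1}
\qquad\text{and}\qquad
\sum_{j\ge0}(-1)^j\frac{\dim(\calP^{[d]})^!(dj+1)}{(dj+1)!}\,t^{dj+1}
\end{equation}
are inverse to each other under composition \cite{GK}.

\subsection{Bar complexes with coefficients}

For a dg right $\calV$-module $M$, we put
\[
\Phi(M)=M\circ_\calV(\calV\circ_\pi\B\calV),
\]
where $\calV\circ_\pi\B\calV\simeq I$ is the acyclic twisted composite product \cite[Sec.~6.5]{LV}. The underlying collection of $\Phi(M)$ is $M\circ\B\calV$. The functor $\Phi$ is exact, and filtering by the arity of the vertex labelled by $M$ shows that it preserves quasi-isomorphisms. It is symmetric monoidal with respect to $\otimes$, and hence commutes with the application of Schur functors. We have
\[
\Phi(I)=\B\calV,\qquad\Phi(\calV)\simeq I.
\]

For $1\le i\le d$, let $\calP_i$ be the sum of the components of $\calP$ of arity congruent to $i$ modulo $d$. It is a right $\calV$-module, $\calP_1=\calV$, and $\Phi(\calP_i)$ lives in arities congruent to $i$.

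\section{Operads all of whose Veronese powers are Koszul}\label{sec:all}

\subsection{A model for the bar homology}

Let $\calP$ be a binary Koszul operad, and let $\calQ$ be the linear dual of the cooperad $\calP^{\ac}$. This operad is $\calP^!$ up to operadic suspension. We grade it cohomologically, so that $\calQ(k)$ has degree $k-1$, and we denote its augmentation ideal by $\overline\calQ$.

\begin{proposition}\label{prop:model}
For each $d\ge1$, there exist a graded collection $Y$ and a differential $\delta$ of degree $1$ on the free $\calQ$-algebra $R=\calQ\circ Y$ with the following properties:
\begin{enumerate}
\item $\delta$ is a derivation, and $\delta(Y)\subset\overline\calQ\circ Y$;
\item $Y(0)=0$, $Y(1)=\bbk$ is of degree zero, and $Y(n)=0$ for $n>1$, $n\equiv1\pmod d$;
\item $H^j(R)$ is dual to $H_j(\B V_d(\calP))$; in particular, $R(n)$ is acyclic for $n\not\equiv1\pmod d$.
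\end{enumerate}
\end{proposition}

\begin{proof}
The collection $A=\Phi(\calP)$ is a dg $\calP$-algebra with respect to $\otimes$. Its bar construction $\calP^{\ac}\circ_\kappa A$ has the underlying collection $\calP^{\ac}\circ\calP\circ\B\calV$. The differential does not decrease the number of factors from $\B\calV$, and the corresponding associated graded complex is $(\calP^{\ac}\circ_\kappa\calP)\circ\B\calV$. As $\calP$ is Koszul, the projection $\calP^{\ac}\circ_\kappa A\to\B\calV$ is a quasi-isomorphism.

Choose an equivariant contraction of $A$ onto $H(A)$. The homotopy transfer theorem \cite[Sec.~10.3]{LV} gives a square-zero coderivation of $\calP^{\ac}\circ H(A)$ without linear part, and a morphism of dg coalgebras $\calP^{\ac}\circ H(A)\to\calP^{\ac}\circ_\kappa A$ whose linear part is a quasi-isomorphism. Filtering by the number of factors, we see that this morphism is itself a quasi-isomorphism. Let $Y$ be the dual of $H(A)$, and let $\delta$ be the dual of the coderivation. This gives (1) and (3). Property (2) holds because the part of $A$ in arities congruent to $1$ is $\Phi(\calV)\simeq I$.
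\end{proof}

\subsection{The freeness criterion}

As in Backelin's work on associative algebras \cite{Ba}, the point is to confine homology to one side of a line of slope $d$. We achieve this by singling out two inputs, one after the other.

\begin{theorem}\label{th:main}
Let $\calP$ be a binary Koszul operad such that $\partial^2\calP^!$ is a free right $\partial\calP^!$-module. Then for every $d\ge1$ we have
\[
q\calP^{[d]}=\calP^{[d]}=V_d(\calP),
\]
and this operad is Koszul. Its Koszul dual, the operad of pure homotopy $\calP^!$-algebras with operations of arity $d+1$, is Koszul as well.
\end{theorem}

\begin{proof}
Passing from $\calP^!$ to $\calQ$ only changes degrees and signs, so we may fix $K\subset\partial^2\calQ$ with $K\otimes\partial\calQ\cong\partial^2\calQ$. Let $R=\calQ\circ Y$ be as in Proposition~\ref{prop:model}, and put
\[
\Lambda=\partial\calQ\circ Y,\qquad\widetilde K=K\circ Y,\qquad\text{so that}\qquad\partial^2\calQ\circ Y\cong\widetilde K\otimes\Lambda .
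\]
We extend $\delta$ to $\Lambda$ and to $\partial^2\calQ\circ Y$ by the Leibniz rule, with $\delta x=\delta x'=0$.

Define the \emph{excess} of an element of $R$ of arity $n$ and degree $j$ to be $d(j+1)-n$. Since $\calQ(k)$ has degree $k-1$, the excess of a monomial $q(y_1,\ldots,y_k)$ is the sum of the excesses of the generators $y_i$. We use this sum to define the excess on $\Lambda$, $\widetilde K$ and $\partial^2\calQ\circ Y$. The differential always raises the excess by $d$. Let us call a cocycle \emph{bad} if it is nonzero and homogeneous of excess less than $d-1$. We shall prove by induction on $n$ that
\begin{equation}\tag{$*_n$}
Y(n)\text{ is concentrated in nonnegative excess, and }R(n)\text{ has no bad cocycles.}
\end{equation}
This implies that $H^j(R)(n)=0$ for $n>dj+1$, so that $V_d(\calP)$ is Koszul. The other assertions then follow from Section~\ref{sec:koszul}.

The space $R(1)=Y(1)$ has excess $d-1$, so $(*_1)$ holds. Let $n>1$, and assume $(*_m)$ for all $m<n$. For a finite set $S$ and an element $a\in S$, singling out the generator that carries the input $a$ gives a decomposition
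\begin{equation}\label{eq:first}
R(S)=\bigoplus_{a\in C\subseteq S}\Lambda(S\setminus C)\otimes Y(C),
\end{equation}
in which $\lambda\otimes y$ stands for $\lambda(y)$. We can decompose $\Lambda(S)$ in the same way, with $\partial^2\calQ\circ Y\cong\widetilde K\otimes\Lambda$ in the first factor. Regrouping the result by means of \eqref{eq:first}, we obtain
\begin{equation}\label{eq:second}
\Lambda(S)=\bigoplus_{a\in C\subseteq S}\widetilde K(S\setminus C)\otimes R(C),
\end{equation}
in which $\kappa\otimes r$ stands for $\kappa(x,r)$.

\smallskip
\emph{Step 1: if $0<|S|<n$, then $\Lambda(S)$ has no bad cocycles.}
We have
\[
\delta(\kappa(x,r))=(\delta\kappa)(x,r)\pm\kappa(x,\delta r).
\]
Let $\bar\delta\kappa$ be the component of $\delta\kappa\in\widetilde K\otimes\Lambda$ in $\widetilde K\otimes\Lambda(\varnothing)=\widetilde K$. The other components of $\delta\kappa$ move some inputs from $S\setminus C$ to $C$. Thus $\delta$ acts on the summand of \eqref{eq:second} indexed by $C$ as $\bar\delta\otimes1\pm1\otimes\delta$, up to terms indexed by sets that strictly contain $C$.

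Suppose that $\lambda\in\Lambda(S)$ is a bad cocycle, and choose a minimal $C$ for which its component $\lambda_C$ is nonzero. Then $(\bar\delta\otimes1\pm1\otimes\delta)\lambda_C=0$. Since $\bar\delta$ raises the excess, the part of $\lambda_C$ whose first factor has the smallest excess is annihilated by $1\otimes\delta$. By the induction hypothesis, $\widetilde K(S\setminus C)$ is concentrated in nonnegative excess, so the second factor of this part has excess less than $d-1$. Hence $R(C)$ has a bad cocycle, contrary to $(*_{|C|})$.

\smallskip
\emph{Step 2: the complex $D=(\overline\calQ\circ Y)(n)$ has no bad cocycles.}
Let $S=\{1,\ldots,n\}$. Then $D$ is the sum of the terms of \eqref{eq:first} with $C\ne S$. We have $\delta(\lambda(y))=(\delta\lambda)(y)\pm\lambda(\delta y)$. As $\delta y$ is decomposable, the second term lies in summands indexed by proper subsets of $C$. Suppose that $z\in D$ is a bad cocycle, and choose a maximal $C$ with $z_C\ne0$. Then $(\delta\otimes1)z_C=0$. Since $Y(C)$ is concentrated in nonnegative excess, $\Lambda(S\setminus C)$ has a bad cocycle, contrary to Step~1.

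\smallskip
\emph{Step 3: proof of $(*_n)$.}
If $n\equiv1\pmod d$, then $Y(n)=0$ and $R(n)=D$, so we are done. Otherwise $R(n)$ is acyclic, and $\delta$ induces an isomorphism $Y(n)\to H(D)$. The excess in arity $n$ is congruent to $-n$ modulo $d$, and so cannot equal $d-1$. By Step~2, $H(D)$ is therefore concentrated in excess at least $d$. Hence $Y(n)$, and with it all of $R(n)$, is concentrated in nonnegative excess. Every cocycle of $R(n)$ is a coboundary, and so has excess at least $d$.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{th:main} is a weakening of the PBW property for enveloping algebras studied by Khoroshkin \cite{Kh}. For the operad $\calP^!$, that property amounts to an isomorphism of right modules $\partial\calP^!\cong N\circ\calP^!$, and differentiating gives $\partial^2\calP^!\cong(\partial N\circ\calP^!)\otimes\partial\calP^!$. The examples of \cite{Kh} thus show that the theorem applies to $\Ass$, $\Com$, $\Lie$, $\Perm$ and $\Leib$. It is also shown there that the Poisson operad does not have the PBW property.
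\end{remark}

\subsection{Poisson systems of all arities}

The case $d=2$ of the next result answers \cite[Question~5.9]{BE}.

\begin{corollary}\label{cor:pois}
For every $d\ge1$, the operad $\Pois^{[d]}=V_d(\Pois)$ is quadratic and Koszul. The operad of pure homotopy Poisson algebras with operations of arity $d+1$ is Koszul, and has dimension $(dj)!\binom{dj+1}{j}$ in arity $dj+1$.
\end{corollary}

\begin{proof}
The operad $\Pois$ is Koszul and self-dual, and a free Poisson algebra is the augmentation ideal of the symmetric algebra of a free Lie algebra. Put $F=\Sym(\Lie\langle W\rangle)$. Let $M$ be the part of $\Lie\langle W\oplus\bbk x\rangle$ linear in $x$, and define $M'$ similarly using $x'$. By Lazard elimination, the bracket identifies $M\otimes M'$ with the part of $\Lie\langle W\oplus\bbk x\oplus\bbk x'\rangle$ linear in each of $x$ and $x'$. Therefore
\[
\partial\Pois\langle W\rangle=F\cdot M'\cong F\otimes M',\qquad
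\partial^2\Pois\langle W\rangle=F\cdot M\cdot M'\ \oplus\ F\cdot[M,M'],
\]
and each of the last two summands is isomorphic to $F\otimes M\otimes M'$.

Let $K\langle W\rangle=M\cdot x'\oplus[M,x']$. Substituting $p\cdot m'$ for $x'$ in $m\cdot x'$ and in $[m,x']$ gives, respectively,
\[
p\cdot m\cdot m'\qquad\text{and}\qquad p\cdot[m,m']+[m,p]\cdot m'.
\]
Since $[m,p]\in F\cdot M$, the map $K\otimes\partial\Pois\to\partial^2\Pois$ is triangular with bijective diagonal blocks, and Theorem~\ref{th:main} applies. The first series in \eqref{eq:GK} is $t/(1-t^d)$, and Lagrange inversion gives the dimensions.
\end{proof}

\subsection{A Koszul operad with no quadratic higher Veronese powers}

The hypothesis of Theorem~\ref{th:main} first becomes nontrivial for $\calP^!(3)$, where it says that the composition $\circ_2\colon\calP^!(2)\otimes\calP^!(2)\to\calP^!(3)$ is injective. Dually, every monomial of $\calP(3)$ in which $a_2$ and $a_3$ are multiplied first is a combination of monomials in which they are not. This already makes $\calP$ spanned by left combs. The following example shows that it is not sufficient. By comparison, the Koszul counterexample in \cite[Prop.~14]{DMR} is given for $d=2$ and does not satisfy this condition.

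\begin{theorem}\label{th:counter}
There is a nonsymmetric binary Koszul operad $\calO$ such that, for every planar binary tree with $n$ leaves, the composites of generators along that tree span $\calO(n)$, and yet the operad $\calO^{[d]}=V_d(\calO)$ is not quadratic for any $d\ge2$.
\end{theorem}

The associated symmetric operad is then a counterexample in the symmetric setting.

\begin{proof}
By a \emph{word} of arity $n\ge2$ we mean a weakly increasing sequence $S=(s_0,\ldots,s_n)$ of elements of $\{0,\ldots,7\}$ in which no even entry is repeated. We think of it as a labelling of the vertices of a convex $(n+1)$-gon. Let $E=(0,2,4,6)$, and call a word \emph{forbidden} if it has $E$ as a proper subsequence.

The operad $\calO$ has a basis consisting of the identity and the words that are not forbidden. If $T=(t_0,\ldots,t_m)$ and $(t_0,t_m)=(s_{i-1},s_i)$, we let $S\circ_iT$ be the word obtained by inserting $t_1,\ldots,t_{m-1}$ between $s_{i-1}$ and $s_i$. If the labels do not match, or if this word is forbidden, we put $S\circ_iT=0$. Finally, we change one sign, putting
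\[
(0,2,6)\circ_2(2,4,6)=-E,\qquad\text{while}\qquad(0,4,6)\circ_1(0,2,4)=E.
\]
The operad axioms hold, because insertions preserve the property of being forbidden, and a composite of three words that involves the changed sign is zero in whichever order it is computed. Each basis word is, up to sign, the composite of the pieces of any dissection of its polygon by noncrossing diagonals. This proves the spanning property and the equality $\calO^{[d]}=V_d(\calO)$.

\smallskip
\emph{The operad $\calO$ is Koszul.}
In the bar complex, an edge at which the labels do not match is never contracted. Cutting at such edges, we write $\B\calO$ as a direct sum of tensor products of complexes $B_S$. Here $S$ is any word, and $B_S$ is spanned by the dissections of $S$ with no forbidden piece. The degree is the number of pieces, and the differential erases diagonals. We need to show that for $S$ of arity $n$ the homology of $B_S$ is concentrated in degree $n-1$.

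For the nonsymmetric associative operad $\As$, the complex $\B\As(n)$ is spanned by all dissections. Up to a shift, it is the augmented chain complex of the simplicial complex of noncrossing diagonals. Its homology is spanned by a cycle $z$ of degree $n-1$, a sum of all triangulations with signs. If $S$ does not contain $E$, then $B_S=\B\As(n)$, and the case $S=E$ is clear.

Suppose that $S$ is forbidden. Call a diagonal \emph{separating} if there are vertices of $E$ strictly on both sides of it. A dissection has a piece containing $E$ if and only if it has no separating diagonals. Such dissections span a subcomplex $N\subset\B\As(n)$. Some side of the quadrilateral $E$ is a diagonal of $S$, and only separating diagonals cross it. So $N$ is the augmented chain complex of a cone, and is acyclic.

We have an exact sequence of complexes
\[
0\to B'\to B_S\to\B\As(n)/N\to0,
\]
where $B'$ is spanned by the dissections having $E$ itself as a piece. The homology of the quotient is spanned by $z$. The complex $B'$ is a shifted tensor product of the bar complexes of $\As$ corresponding to the polygons outside $E$. So its homology is one-dimensional, and lies in its top degree $n-2$.

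Consider a dissection made of $E$ and triangles. Its coefficient in the boundary of $z$ is a sum of two terms. They cancel in $\B\As(n)$, so in $B_S$ they add up to $\pm2$. The connecting homomorphism is thus an isomorphism, and $B_S$ is acyclic.

\smallskip
\emph{The operad $V_d(\calO)$ is not quadratic.}
For $d\ge2$ we have $3d-2\le4(d-1)$. So there is a word $S$ with $3d+2$ entries which contains $E$ and has each odd entry at most $d-1$ times. Any $d$ cyclically consecutive vertices of $S$ include a vertex of $E$. In a dissection of $S$ into pieces of arities congruent to $1$ modulo $d$, each diagonal has at least $d$ vertices strictly on either side, and so is separating.

It follows that the direct summand of $\B V_d(\calO)$ corresponding to $S$ is the quotient of $\B V_d(\As)(3d+1)$ by the trivial dissection. The latter is a boundary in $\B V_d(\As)$, so the quotient has nonzero homology in degree $2$. Hence $V_d(\calO)$ has a minimal relation of arity $3d+1$.
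\end{proof}

\section{Pre-Lie and dendriform triple systems}\label{sec:rooted}

\subsection{Operads that are free modules of rank one}

Theorem~\ref{th:main} does not apply to the pre-Lie operad, since $x(x'a)=x(ax')$ in its Koszul dual $\Perm$. We use instead the fact that a free pre-Lie algebra is a free module over an associative algebra built from it.

\begin{definition}\label{def:rooted}
Let $\Gamma$ be a twisted associative algebra with $\Gamma(0)=\bbk$. We call a binary operad $\calP$ \emph{rooted of type $\Gamma$} if there are a unital associative algebra $U$ and a right action $\calP\otimes U\to\calP$, both in the category of right $\calP$-modules, such that
\begin{enumerate}
\item the restricted map $I\otimes U\to\calP$ is an isomorphism of collections;
\item $U$ has an exhaustive increasing multiplicative filtration by right $\calP$-submodules for which $\gr U\cong\Gamma\circ\calP$ as algebras in right $\calP$-modules, with $\gr_kU\cong\Gamma(k)\otimes_{S_k}\calP^{\otimes k}$.
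\end{enumerate}
\end{definition}

Fix $d$. For vector spaces $Z_1,\ldots,Z_d$, we give the algebra $\Gamma\langle Z_1\oplus\cdots\oplus Z_d\rangle$ the \emph{internal grading} in which $Z_k$ has degree $k$. For $0\le i<d$, let $\Gamma_i$ be the sum of its components of internal degree congruent to $i$ modulo $d$. The spaces
\[
T^0_j=\Tor_j^{\Gamma_0}(\bbk,\bbk),\qquad T^i_j=\Tor_j^{\Gamma_0}(\bbk,\Gamma_i)\quad(0<i<d)
\]
are Schur functors of $Z_1,\ldots,Z_d$.

\begin{theorem}\label{th:rooted}
Let $\calP$ be rooted of type $\Gamma$. If $T^i_j$ is concentrated in internal degree $dj+i$ for all $i$ and $j$, then $V_d(\calP)$ is Koszul.
\end{theorem}

\begin{proof}
Let $U_i$ be the part of $U$ in arities congruent to $i$ modulo $d$, and let $\overline U_0$ be the part of $U_0$ of positive arity. Put $N_0=\mathbf1$ and $M_0=I$. For $0<i<d$, put $N_i=U_i$ and $M_i=\calP_{i+1}$.

By condition (1), $\calV\cong I\otimes U_0$ is a free $U_0$-module, and the natural morphisms of right $\calV$-modules $\calV\otimes_{U_0}N_i\to M_i$ are bijective. So the two-sided bar complex
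\[
\beta_i=\bigoplus_{j\ge0}\calV\otimes(s\overline U_0)^{\otimes j}\otimes N_i,
\]
where $s$ denotes suspension, is a dg right $\calV$-module quasi-isomorphic to $M_i$.

Filter $\beta_i$ by the total filtration degree of the factors coming from $U$. The action of $\overline U_0$ on $\calV$ strictly lowers this degree. By condition (2), $\gr\beta_i$ is therefore the tensor product of $\calV$ with the bar complex computing $T^i_\bullet$, evaluated at $Z_k=\calP_k$. Now apply $\Phi$, and put $H_k=H(\Phi(\calP_k))$. The K\"unneth formula and the spectral sequence of the filtration show that $H(\Phi(M_i))$ is, as a graded collection, a subquotient of
\begin{equation}\label{eq:bound}
\bigoplus_{j\ge0}I\otimes s^jT^i_j(H_1,\ldots,H_d).
\end{equation}

Define the \emph{defect} of an element of arity $n$ and homological degree $m$ to be $n-dm$. We claim that $H_k$ is concentrated in defect $k$. This is clear for $H_1=I$. Assume the claim for all $k$ in arities less than $n$. Because of the factor $I$, the arity $n$ part of \eqref{eq:bound} involves only these arities of the $H_k$. By the hypothesis on $T^i_j$, it has defect
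\[
1+(dj+i)-dj=i+1.
\]
Taking $i=k-1$ proves the claim in arity $n$. Taking $i=0$ shows that $H(\Phi(I))=H(\B\calV)$ is concentrated in defect $1$, as required.
\end{proof}

\subsection{Applications}

We use right-symmetric pre-Lie algebras, in which $(ab)c-a(bc)$ is symmetric in $b$ and $c$.

\begin{theorem}\label{th:prelie}\leavevmode
\begin{enumerate}
\item The operad $V_d(\PL)$ is Koszul if and only if $d\le2$. In particular, $\PL^{[2]}$ is quadratic and Koszul. For $d\ge3$ we have $\PL^{[d]}\ne V_d(\PL)$.
\item The operad $V_2(\Dend)$ is Koszul. In particular, $\Dend^{[2]}$ is quadratic and Koszul.
\item The operad $V_d(\Zinb)$ is Koszul for every $d\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we describe an algebra $U$, its filtration, and its action on $A$, naturally in the $\calP$-algebra $A$. Restricting to free algebras $A=\calP\langle W\rangle$ gives the data of Definition~\ref{def:rooted}.

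\smallskip
(1) The operad $\PL$ itself is Koszul \cite{CL}. A pre-Lie algebra $A$ is a right module over the enveloping algebra $U$ of its commutator Lie algebra. Chapoton and Livernet \cite{CL} proved that for the free pre-Lie algebra on $W$ the map $W\otimes U\to A$ is bijective. By the Poincar\'e--Birkhoff--Witt theorem, $\PL$ is thus rooted of type $\Gamma$ with $\Gamma\langle Z\rangle=\Sym(Z)$. For $d=2$ we have
\[
\Gamma_0=\Sym^{\mathrm{even}}(Z_1)\otimes\Sym(Z_2),\qquad
\Gamma_1=\Sym^{\mathrm{odd}}(Z_1)\otimes\Sym(Z_2).
\]
A Veronese subring of a polynomial ring is Koszul, and the Veronese modules have linear resolutions over it; see \cite{ABH} or \cite[Ch.~3]{PP}. Here this means that, over $\Sym^{\mathrm{even}}(Z_1)$, the spaces $\Tor_j(\bbk,\bbk)$ and $\Tor_j(\bbk,\Sym^{\mathrm{odd}}(Z_1))$ have internal degrees $2j$ and $2j+1$. Also, $\Tor_j^{\Sym(Z_2)}(\bbk,\bbk)=\bigwedge^jZ_2$ has internal degree $2j$. By the K\"unneth formula, Theorem~\ref{th:rooted} applies.

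For $d\ge3$, consider the algebra with basis $e_1,\ldots,e_{d-1},m_0,m_1,\ldots$ whose nonzero products of basis elements are
\[
e_ie_j=e_{i+j}\quad(i+j<d),\qquad m_ke_{d-1}=m_{k+1}.
\]
Among the associators of basis elements, only $(m_ke_i)e_j-m_k(e_ie_j)$ can be nonzero, and it is symmetric in $i$ and $j$. So this is a pre-Lie algebra. It is graded by $|e_i|=i$ and $|m_k|=1+k(d-1)$, and it is generated in degree one. Its component of degree $d+1$ is zero, since $d-1$ does not divide $d$. Hence all operations of $\PL^{[d]}$ of arity greater than one vanish on elements of degree one. However, $m_d\ne0$ is the value on such elements of an operation of arity $1+d(d-1)$. Thus $\PL^{[d]}\ne V_d(\PL)$, and the latter operad is not Koszul.

\smallskip
(2) A dendriform algebra $A$ is associative for the product $a\prec b+a\succ b$. Let $A^+=\bbk\oplus A$ be the corresponding unital algebra. The formula $m\cdot(a\otimes b)=a\succ m\prec b$, in which the unit acts trivially, makes $A$ a right module over $U=(A^+)^{\mathrm{op}}\otimes A^+$. For the free algebra on $W$ the map $W\otimes U\to A$ is bijective: in the basis of planar binary trees \cite{Lo}, it grafts two trees onto a new root. Filtering each factor by $\bbk\subset A^+$, we see that $\Dend$ is rooted of type $\Gamma$, where
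\[
\Gamma\langle Z\rangle=(\bbk\oplus Z)\otimes(\bbk\oplus Z)
\]
and $Z$ has zero multiplication in each factor.

For $d=2$, the algebra $\Gamma_0$ is the quotient of a polynomial ring by quadratic monomials. Its variables, all of internal degree $2$, are bases of $Z_2\otimes1$, $1\otimes Z_2$ and $Z_1\otimes Z_1$. The module
\[
\Gamma_1=\bigl(Z_1\otimes(\bbk\oplus Z_2)\bigr)\oplus\bigl((\bbk\oplus Z_2)\otimes Z_1\bigr)
\]
is a direct sum of cyclic modules with generators of internal degree $1$, whose annihilators are generated by variables. So it suffices to show that $\Tor_j^{\Gamma_0}(\bbk,\Gamma_0/\mathfrak a)$ has internal degree $2j$ for every ideal $\mathfrak a$ generated by variables.

This is the usual Koszul filtration argument \cite{CTV}. Write $\mathfrak a=\mathfrak b+(v)$, where $\mathfrak b$ is generated by fewer variables. The ideal $(\mathfrak b:v)$ is again generated by variables, and the claim follows from the exact sequence
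\[
0\to\Gamma_0/(\mathfrak b:v)\xrightarrow{\ v\ }\Gamma_0/\mathfrak b\to\Gamma_0/\mathfrak a\to0
\]
by induction on $j$ and on the number of generators of $\mathfrak a$.

\smallskip
(3) The Zinbiel identity $(ab)c=a(bc+cb)$ says that $A$ is a right module over the algebra $U=\bbk\oplus A$ with the symmetrised product. The free Zinbiel algebra has a basis of right-normed monomials \cite{Lo}, so $W\otimes U\to A$ is bijective. Thus $\Zinb$ is rooted of type $\Gamma$ with $\Gamma\langle Z\rangle=\bbk\oplus Z$, where $Z^2=0$. For any $d$ we have $T^0_j=Z_d^{\otimes j}$, and $T^i_j=Z_d^{\otimes j}\otimes Z_i$ for $i>0$. These spaces have the required internal degrees.
\end{proof}

Part (1) proves \cite[Conj.~4.8]{BM}, restated as \cite[Conj.~21]{DMR}. Part (2) shows that the $33$ relations found in \cite{Br} imply all identities of dendriform triple products. Part (3) shows that the hypothesis of Theorem~\ref{th:main} is not necessary, since $x(x'a+ax')=0$ in $\Zinb^!=\Leib$. We do not know whether $\PL^{[d]}$ and $\Dend^{[d]}$ are quadratic for $d\ge3$.

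\begin{corollary}
The operad of pure homotopy $\Perm$-algebras with ternary operations is Koszul, and the exponential generating series of its dimensions is
\[
\frac{u\,e^{u\tan u}}{\cos u}=u+9\,\frac{u^3}{3!}+185\,\frac{u^5}{5!}+6769\,\frac{u^7}{7!}+\cdots .
\]
\end{corollary}

\begin{proof}
The series $f(t)$ of $\PL$ satisfies $fe^{-f}=t$. Let $u$ and $v$ be its odd and even parts. Then
\[
(u+v)e^{-u-v}=t=(u-v)e^{u-v},
\]
whence $v=u\tanh u$ and $t=ue^{-u\tanh u}/\cosh u$. This is the second series in \eqref{eq:GK}, and it remains to remove the signs.
\end{proof}

\section{The Veronese square of the Jordan operad is not quadratic}\label{sec:jordan}

A \emph{Jordan triple system} is a vector space with a trilinear operation such that $\{a,b,c\}=\{c,b,a\}$ and
\[
\{a,b,\{c,d,e\}\}=\{\{a,b,c\},d,e\}-\{c,\{b,a,d\},e\}+\{c,d,\{a,b,e\}\}.
\]
Every Jordan algebra is one, with $\{a,b,c\}=(ab)c+a(bc)-b(ac)$, and the operad $\JTS$ of these systems is $q\Jord^{[2]}$ \cite[Sec.~3]{DMR}.

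The role of exceptional triple systems in embedding problems goes back to Loos and McCrimmon \cite{LM}. A system that does not embed into a Jordan algebra would not by itself settle the conjecture, since it could still be a quotient of one that does. To produce an identity, we use the following classical facts.
\begin{itemize}
\item The split Albert algebra $J$ is a unital central simple Jordan algebra of dimension $27$. In particular, its multiplication operators generate $\End(J)$ \cite{Ja}.
\item There is a Jordan polynomial $G$ that vanishes on all special Jordan algebras but not on $J$ \cite{Gl}.
\item A Jordan algebra without nonzero nil ideals is nondegenerate \cite[Ch.~14]{ZSSS}. By Zelmanov's theorem \cite{Ze}, a prime nondegenerate Jordan algebra either is special, or is a central order in a $27$-dimensional Jordan algebra over an extension of $\bbk$.
\end{itemize}
We first record a standard consequence of Zelmanov's theorem.

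\begin{lemma}\label{lm:nil}
Suppose that an element $f$ of a free Jordan algebra $F$ vanishes identically on all special Jordan algebras, and on all $27$-dimensional Jordan algebras over extensions of $\bbk$. Then $f$ is nilpotent.
\end{lemma}

\begin{proof}
Otherwise, choose an ideal $P\subset F$ maximal among those containing no power of $f$. Every nonzero ideal of $F/P$ contains a power of the image of $f$, which is not nilpotent. So $F/P$ is prime and has no nonzero nil ideals. By the facts above, $f$ vanishes identically on $F/P$. In particular $f\in P$, a contradiction.
\end{proof}

\begin{theorem}\label{th:jordan}
The surjection $\JTS\to\Jord^{[2]}$ is not injective. That is, the operad $\Jord^{[2]}$ is not quadratic.
\end{theorem}

\begin{proof}
Let $a\mapsto\bar a$ be the automorphism of the Jordan algebra $J\times J$ that exchanges the factors. The operation $\{a,b,c\}_T=\{a,\bar b,c\}$ defines a Jordan triple system $T$ of dimension $54$. Writing $1$ for the unit of $J\times J$, we have
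\[
\{a,1,c\}_T=ac,\qquad\{1,b,1\}_T=\bar b.
\]
Multiplications generate $\End(J)\times\End(J)$, and together with the exchange they generate $\End(T)$. So every linear operator on $T$ is obtained from a triple polynomial $\mu(x)$, linear in $x$, by assigning suitable values in $T$ to its other variables.

Let $e$ be a variable, and write $a*b=\{a,e,b\}$. Let $G^*$ be the triple polynomial obtained from $G$ by replacing the product with $*$. In a special Jordan algebra, $a*b$ is the symmetrisation of the associative product $a\cdot e\cdot b$ of an associative envelope. Hence $G^*$ vanishes on special Jordan algebras. In $T$, with $e=1$, the product $*$ is that of $J\times J$, so $G^*$ takes some value $g\ne0$.

Choose linearly independent $v_1,\ldots,v_{28}\in T$. Choose triple polynomials $\mu_0,\ldots,\mu_{28}$ as above, each with its own new auxiliary variables, so that for suitable values of those variables
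\[
\mu_0(g)=1,\qquad\mu_i(v_j)=\delta_{ij}\,1\quad(1\le i,j\le28).
\]
Consider the triple polynomial of Capelli type
\[
f=\sum_{\sigma\in S_{28}}\sgn(\sigma)\,
\Bigl(\cdots\bigl(\mu_0(G^*)*\mu_1(x_{\sigma(1)})\bigr)*\cdots\Bigr)*\mu_{28}(x_{\sigma(28)}).
\]
For the values already chosen and $x_i=v_i$, only the identity permutation contributes, so $f$ takes the value $1$ in $T$.

As a Jordan polynomial, $f$ vanishes on special algebras because $G^*$ does. It vanishes on algebras of dimension $27$ over any extension of $\bbk$, because it is multilinear and alternating in $28$ of its variables. By Lemma~\ref{lm:nil}, we have $f^N=0$ in the free Jordan algebra for some odd $N$.

Define triple polynomials by $f_1=f$ and $f_{k+2}=\{f,f,f_k\}$. By power-associativity, $f_N$ expands to $f^N$, so it is an identity of the triple product of every Jordan algebra. But $\{1,1,1\}_T=1$, so $f_N$ takes the value $1$ in $T$. In characteristic zero, $f_N$ is equivalent to a family of multilinear identities. One of these fails in $T$, and so is a nonzero element of the kernel of $\JTS\to\Jord^{[2]}$.
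\end{proof}

\begin{remark}
The proof gives no bound on $N$. The smallest arity in which $\JTS$ and $\Jord^{[2]}$ differ remains unknown to us.
\end{remark}

\end{document}
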